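\documentclass[amsmath,amssymb,prl,twocolumn]{revtex4}
\begin{document}

\title{Complete particle focusing in shaken dissipative billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a harmonically driven billiard with Stokes friction can focus
every particle, whatever its initial state, onto one point of phase space that
moves periodically at constant speed. For a circular table whose center moves
on a circle, this happens if and only if the amplitude exceeds the radius of
the table, at every frequency and for arbitrarily weak friction. No other
motion of this table has a lower threshold. The convergence is exponential,
extends to convex tables of any shape and survives small deformations of a
smooth wall. Contact collisions do not impair it. For $N$ hard disks of
diameter $\sigma$ the remaining mean square spread is at most of order
$N\sigma$, uniformly as the friction tends to zero.
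\end{abstract}
\maketitle

Experiments with atoms, molecules or neutrons often need particles that arrive
at one place with one velocity \cite{Lee,Ignatovich}. Apertures and velocity
selectors achieve this by discarding most of a beam, and conservative optics
cannot compress phase space. Petri, Lenz, Diakonos and Schmelcher \cite{Petri}
proposed to use the attractors of a driven billiard with friction instead. In
this work we carry their idea to its limit. We find a harmonic driving for
which one periodic orbit attracts the whole phase space, and we determine
exactly when it does so.

Without friction, moving walls can cause Fermi acceleration
\cite{Lenz,Gelfreich,Dettmann}. Simulations show that inelastic collisions
\cite{Leonel} or drag \cite{Oliveira} suppress it. In the simulations of
Ref.~\cite{Petri}, the particles in a breathing ellipse end on several
coexisting attractors. Unwanted attractors are removed by humps on the wall,
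particles that stop are neglected, and a rate model for interacting particles
gives a yield of $94.3\%$. Attraction of all initial conditions is known for a
ball bouncing vertically on a vibrating support \cite{Swanson}, but we know of
no such result for a driven planar billiard. The wall motion that we use has
been studied without friction, where a disk turning about a point of its edge
shows chaos \cite{Fairlie}, and in work on swirled granular matter
\cite{Swirl}.

Here we first show that complete focusing requires the wall to sweep the whole
table. We then prove that this condition is sharp for an orbitally shaken disk
and compute the rate of focusing. Next we treat deformations of the wall and
the control of the attractor, and finally interacting particles. All results
are analytical. The attractor differs from those of Ref.~\cite{Petri} in one
respect: the bounces die out, and the focused bunch rides on the wall until it
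is released.

We identify the plane with $\mathbb C$ and write
$z\cdot w=\mathrm{Re}(\bar zw)$. A particle of unit mass moves in a compact
convex table $Q(t)$. Since it may also slide along the wall, we work in
continuous time. A trajectory is a path $x(t)\in Q(t)$, $t\ge0$, whose velocity
$v$ has locally bounded variation and obeys
\begin{equation}\label{lab}
dv=-kv\,dt-\nu\,d\mu .
\end{equation}
Here $k>0$ is the friction constant, $\nu$ is an outer unit normal, and
$\mu\ge0$ is a measure carried by the times of contact. Its atoms are the
collisions. We require only that a collision does not increase the speed
relative to the wall, which covers elastic and inelastic reflection. For a
uniformly rotating analytic wall and a fixed restitution coefficient, each
initial state has exactly one trajectory \cite{Ballard}. Our estimates hold for
every trajectory and do not use uniqueness. Inequalities between differentials
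are meant as inequalities between measures. We say that a billiard
\emph{focuses completely} if it has a periodic trajectory $(x_*,v_*)$ such that
$x-x_*\to0$ and $v-v_*\to0$ along every trajectory.

There is a simple obstruction, noted for a shaken box in Ref.~\cite{Drossel}.
Suppose that a disk $|x-x_0|<d$ lies in $Q(t)$ at all times. A particle starting
with $|x-x_0|+|v|/k<d$ never meets the wall and tends to rest at $x+v/k$. These
states form an open set and have different limits, so focusing fails on a set
of positive measure. This applies to the ellipse of Ref.~\cite{Petri}, with or
without small humps. It also applies to a disk of radius $r$ whose center moves
in any manner within a distance $R<r$ of a fixed point.

Now let the center move harmonically on the circle $Re^{i\omega t}$. Then
$Q(t)=e^{i\omega t}D$, where $D=\{y:|y-R|\le r\}$. For $R\ge r$ put
$\beta=\arctan(k/\omega)$ and
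\begin{equation}\label{par}
\begin{gathered}
\rho=r\cos\beta+\sqrt{R^2-r^2\sin^2\beta},\qquad
\eta=\frac{R^2-r^2}{\rho^2},\\
n=\frac{R}{\rho e^{i\beta}-r},\qquad p=R+rn=\rho e^{i\beta}n .
\end{gathered}
\end{equation}
Our main result is the following. \emph{For all $k,\omega>0$, the shaken disk
focuses completely if and only if $R>r$. The attractor is then
$x_*=pe^{i\omega t}$, with constant speed $\omega\rho$, and every trajectory
satisfies}
\begin{equation}\label{main}
\begin{gathered}
|v-v_*|^2\le6V_0e^{-\gamma t},\\
\omega^2|x-x_*|^2\le2(1-\eta)V_0e^{-\gamma t},\\
\gamma=\tfrac12k\eta\min(1,\omega^2/k^2).
\end{gathered}
\end{equation}
\emph{Here $V_0$ is the initial value of the function $V$ in
Eq.~\eqref{V}. For $R>r$ the same bounds hold in the rotating table
$e^{i\omega t}Q$, for every compact convex $Q$ with $p\in Q\subset D$.}

Every convex shape is covered, since we may enclose it in a disk that it
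touches and turn it until the point of contact is $p$. For the ellipse of
Ref.~\cite{Petri}, with semi-axes $a_0>b_0$, we take $r=a_0$ and put the major
axis along $n$.

To prove Eq.~\eqref{main} we set $y=e^{-i\omega t}x$ and $w=\dot y$. In this
frame the table $Q$ is at rest and
\begin{equation}\label{rot}
\begin{gathered}
dw=[F(y)-(k+2i\omega)w]\,dt-\nu\,d\mu,\\
F(y)=(\omega^2-ik\omega)y=\frac{\omega^2e^{-i\beta}}{\cos\beta}\,y .
\end{gathered}
\end{equation}
The wall never increases $|w|^2$. At a collision this is our assumption. At any
other contact time $t$, the function $t'\mapsto\nu(t)\cdot y(t')$ has a maximum
and is differentiable, so $\nu\cdot w=0$.

By Eq.~\eqref{par}, $\rho^2-2\rho r\cos\beta+r^2=R^2$. Hence $|n|=1$, the point
$p$ lies on the wall with outer normal $n$, and
\begin{equation}\label{f}
F(p)=fn,\qquad f=\frac{\omega^2\rho}{\cos\beta},\qquad
\frac{2r\omega^2}{f}=1-\eta .
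\end{equation}
Thus $y\equiv p$ is a trajectory, with $d\mu=f\,dt$. Put $z=y-p$ and
$U=-f\,n\cdot z$. The inclusion $Q\subset D$ gives $|z+rn|\le r$, that is,
\begin{equation}\label{geo}
\omega^2|z|^2\le(1-\eta)U .
\end{equation}
Convexity gives $z\cdot\nu\ge0$ on the wall.

The natural energy in the rotating frame is
$E=\frac12|w|^2+U-\frac12\omega^2|z|^2$. Inserting $F(y)=fn+F(z)$ into
Eq.~\eqref{rot} yields
\begin{equation}\label{E}
dE\le\left[-k|w|^2-k\omega\,w\cdot(iz)\right]dt .
\end{equation}
The last term has no sign. The medium that causes the drag rotates in this
frame and can supply energy, so an energy argument alone does not exclude other
attractors. For the virial $I=z\cdot w+\frac12k|z|^2$, however, the identity
$z\cdot(iw)=-w\cdot(iz)$ gives
\begin{multline}\label{I}
dI=\left[|w|^2-U+\omega^2|z|^2+2\omega\,w\cdot(iz)\right]dt\\
-z\cdot\nu\,d\mu .
\end{multline}
Its Coriolis term cancels the energy supply exactly in the combination
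\begin{align}\label{V}
V&=E+\tfrac12kI\nonumber\\
&=\tfrac14|w|^2+\tfrac14|w+kz|^2+U-\tfrac12\omega^2|z|^2 .
\end{align}
Adding a virial to an energy is a standard device for damped systems
\cite{Haraux}, and virials centered off the rotation axis occur in the
restricted three-body problem \cite{Albers}. From
Eqs.~\eqref{geo}--\eqref{I},
\begin{equation}\label{dV}
dV\le-\tfrac12k\left(|w|^2+\eta U\right)dt-\tfrac12k\,z\cdot\nu\,d\mu .
\end{equation}
Equation \eqref{geo} and the inequality
$\frac12k\,z\cdot w\le\frac12|w|^2+\frac18k^2|z|^2$ also give
\begin{equation}\label{eqv}
\tfrac14|w|^2+\tfrac12U\le V\le\max(1,k^2/\omega^2)\left(|w|^2+U\right).
\end{equation}
For $R>r$ we have $0<\eta<1$. Hence $dV\le-\gamma V\,dt$ and
$V\le V_0e^{-\gamma t}$. Since $|x-x_*|=|z|$ and $|v-v_*|\le|w|+\omega|z|$,
Eqs.~\eqref{geo} and \eqref{eqv} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{dev}
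|v-v_*|^2\le6V,\qquad\omega^2|x-x_*|^2\le2(1-\eta)V .
\end{equation}
This proves Eq.~\eqref{main}. For $R<r$ the obstruction above applies. For $R=r$
both $x\equiv0$ and $pe^{i\omega t}$ are trajectories, and their distance is
always $2r\cos\beta>0$. The threshold is therefore exact.

The exponent $\gamma$ is valid from $t=0$ on. At late times the focusing is
faster. \emph{In the disk with $R>r$ and $k\le2\omega$, every trajectory
satisfies}
\begin{equation}\label{rate}
|x-x_*|=O(e^{-kt/2}),\qquad|v-v_*|=O(e^{-kt/3}).
\end{equation}
No attractor with transversal elastic collisions, in any driven planar
billiard, has a better Floquet exponent than $k/2$. Indeed, such collisions
preserve phase space volume. The linearized map over a period $T$ thus has
determinant $e^{-2kT}$, and one of its four multipliers has modulus at least
$e^{-kT/2}$.

To derive Eq.~\eqref{rate}, write $y=R+(r-h)e^{i\theta}n$ for large $t$, so that
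$h\ge0$ is the distance to the wall. Put $\ell=(r-h)^2(\omega+\dot\theta)$ and
$\Omega^2=f/r-\omega^2$. By Eq.~\eqref{f}, $\Omega>\omega\ge k/2$ and
$F(R)=r(\Omega^2+ik\omega)n$. Equation \eqref{rot} becomes
\begin{equation}\label{polar}
\begin{aligned}
\dot\ell&=-k\ell+r(r-h)(k\omega\cos\theta-\Omega^2\sin\theta),\\
d\dot h&=-(G+k\dot h)\,dt+d\mu,\\
G&=\frac{\ell^2}{(r-h)^3}+r(\Omega^2\cos\theta+k\omega\sin\theta).
\end{aligned}
\end{equation}
The functions $\ell$ and $G$ are absolutely continuous. By Eq.~\eqref{main},
$G\to f$, and $\dot h$, $\dot\theta$, $\dot\ell$ and $\dot G$ are
$O(e^{-\gamma t/2})$. For $H=\frac12\dot h^2+Gh+\frac23kh\dot h$ we obtain,
using $h\,d\mu=0$,
\begin{equation}
dH\le\left[-\tfrac23kH+\left(\dot G-\tfrac29k^2\dot h\right)h\right]dt .
\end{equation}
At late times $H\ge\frac12(\dot h^2+fh)$, so the last term is
$O(e^{-\gamma t/2})H$. Gronwall's inequality gives $H=O(e^{-2kt/3})$. Hence
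$h=O(e^{-2kt/3})$ and $\dot h=O(e^{-kt/3})$. The vector
$\xi=(\theta,\ell/r^2-\omega)$ is $O(e^{-\gamma t/2})$ and obeys
\begin{equation}
\dot\xi=\begin{pmatrix}0&1\\-\Omega^2&-k\end{pmatrix}\xi+O(|\xi|^2+h).
\end{equation}
The matrix has distinct eigenvalues with real part $-k/2$. In the norm of an
eigenbasis, $\psi=e^{kt/2}\|\xi\|$ therefore satisfies
$\dot\psi\le O(e^{-\gamma t/2})\psi+O(e^{-kt/6})$ and stays bounded. This proves
Eq.~\eqref{rate}.

Complete focusing does not depend on the exact symmetry of the driving.
\emph{Let $R>r$ and let $Q$, as above, have a smooth wall. Consider the tables
$e^{i\omega t}\Phi_t(Q)$, where $\Phi_t(y)-y$ is smooth and is bounded by
$\epsilon$ on $Q\times\mathbb R$ together with its derivatives up to third
order. For small $\epsilon$, all trajectories converge exponentially to a single
one. This trajectory is periodic if $\Phi_t$ has a period commensurate with
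$2\pi/\omega$.} In particular, a breathing ellipse of small breathing amplitude
focuses completely once it is carried around an outside axis in this way. The
admissible $\epsilon$ depends on $Q$, $R$, $\omega$ and $k$.

We first find the attractor. Let $s$ be the arclength on the wall of $Q$,
measured from $p$, and let $\kappa\ge1/r$ be the curvature at $p$. For
$\epsilon=0$, a particle bound to the wall obeys
$\ddot s+k\dot s+(f\kappa-\omega^2)s=O(s^2)$. Since $f\kappa>\omega^2$, the rest
point is hyperbolic. Near it, the deformation adds a term that is $O(\epsilon)$
with its first derivatives. Such a perturbation has a unique small solution on
the whole time axis, which is of size $O(\epsilon)$ and inherits any period of
the perturbation \cite{Hale}. By the equation of motion, the first three
derivatives of this $s(t)$ are also $O(\epsilon)$. Fix a smooth vector field
that equals the unit tangent on the wall of $Q$, and compose $\Phi_t$ with its
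flow over the time $s(t)$. The tables are unchanged, and the bounds on $\Phi_t$
remain $O(\epsilon)$. We may thus assume that the small solution is
$\Phi_t(p)$.

Now write $x=e^{i\omega t}\Phi_t(y)$, and again $z=y-p$ and $w=\dot y$. With
$A=\partial_y\Phi$, the velocity relative to the table is $u=Aw$, and
\begin{equation}
\begin{gathered}
du=[\tilde F-(k+2i\omega)u-(\partial_tA)w]\,dt-\nu\,d\mu,\\
\tilde F(y,t)=F(\Phi)-(k+2i\omega)\partial_t\Phi-\partial_t^2\Phi .
\end{gathered}
\end{equation}
At $y=p$ the force $\tilde F$ is normal to the wall, so that
$A^{T}\tilde F=\tilde f(t)n$ there. Both $\tilde f-f$ and $d\tilde f/dt$ are
$O(\epsilon)$. Since $\tilde f>0$, the small solution is a true trajectory. Put
$\tilde U=-\tilde f\,n\cdot z$ and
\begin{equation}
\tilde V=\tfrac12|u|^2+\tilde U+\tfrac12k\,(Az)\cdot u
+\left(\tfrac14k^2-\tfrac12\omega^2\right)|z|^2 .
\end{equation}
Because $A^T\nu$ is an outer normal of $Q$, we have $(Az)\cdot\nu\ge0$, and the
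wall again cannot increase $\tilde V$. For the other terms we use
\begin{align*}
\tilde F(y,t)&=\tilde F(p,t)+F(z)+O(\epsilon|z|),\\
u\cdot\tilde F(p,t)&=-d\tilde U/dt+O(\epsilon U+\epsilon|z||w|),\\
(Az)\cdot\tilde F(p,t)&=-\tilde U+O(\epsilon|z|^2),\\
d(Az)/dt&=w+O(\epsilon|w|+\epsilon|z|).
\end{align*}
With these, the computation in Eqs.~\eqref{E} and \eqref{I} changes only by
$O(\epsilon)(|w|^2+|z|^2+U)$, which is $O(\epsilon)V$. Also
$\tilde V=[1+O(\epsilon)]V$. Hence
$d\tilde V\le-[\gamma-O(\epsilon)]\tilde V\,dt$, as required.

The attractor is easy to tune. To obtain a speed $v_1>0$, take any
$\omega<v_1/(2r)$ and set $\rho=v_1/\omega$ and $R=|\rho e^{i\beta}-r|>r$. The
axis and the phase of the driving then fix the position and direction of the
bunch at a chosen time. Switching off the wall at that time releases all
particles as one pulse. If the initial speeds are bounded, Eq.~\eqref{main}
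makes its spread as small as desired after a time that is logarithmic in the
accuracy. The pulse can also be placed inside the basin of any asymptotically
stable bouncing orbit of another billiard, at a point of free flight. Exchanging
the walls at that moment puts the whole ensemble into this basin. Any such
orbit of the breathing ellipse can thus be populated exclusively, without humps
and without loss.

If the table may also breathe, the entire motion of the bunch can be
prescribed. \emph{Let $k>0$, and let $x_*(t)$ be any smooth periodic motion for
which $g=-(\ddot x_*+k\dot x_*)$ never vanishes. Let $Q$ be compact and convex,
with $0\in Q\subset\{|z+1|\le1\}$. For all small $\lambda>0$, the billiard}
\begin{equation}\label{any}
Q(t)=x_*(t)+\lambda\,m(t)\,Q,\qquad m=g/|g|^{4/3},
\end{equation}
\emph{focuses completely onto $x_*$.} To see this, write $x=x_*+\lambda mz$,
introduce the scaled time $d\tau=dt/|m|^2$ \cite{Berry}, and put
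$w=dz/d\tau$. The exponent in Eq.~\eqref{any} is chosen so that $|m|^4g/m=1$.
The effective force is then constant, and Eq.~\eqref{lab} becomes
\begin{equation}
dw=(\lambda^{-1}-\alpha w-\chi z)\,d\tau-\nu\,d\mu
\end{equation}
in the fixed table $Q$, with a rescaled $\mu$. The coefficients
$\alpha=|m|^2[k+2i\,\mathrm{Im}(\dot m/m)]$ and
$\chi=|m|^4(\ddot m+k\dot m)/m$ are bounded and independent of $\lambda$, and
$\mathrm{Re}\,\alpha\ge k_0=k\min|m|^2>0$. With $U=-\mathrm{Re}\,z/\lambda$ we
have $|z|^2\le2\lambda U$. Hence
$\hat V=\frac12|w|^2+U+\frac12k_0\,z\cdot w$ is comparable to $|w|^2+U$ for
small $\lambda$, and
\begin{align}
d\hat V&\le\left[-\tfrac12k_0(|w|^2+U)+O(|z||w|+|z|^2)\right]d\tau\nonumber\\
&\le-\left[\tfrac12k_0-O(\sqrt\lambda)\right](|w|^2+U)\,d\tau .
\end{align}
Thus every trajectory converges exponentially to the trajectory $z\equiv0$.

We finally turn to $N$ identical interacting particles in the rotating table
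$e^{i\omega t}Q$ with $R>r$. Brackets $\langle\cdot\rangle$ denote the mean over
the particles. At a given position and time, $V$ equals $\frac12|v|^2$ plus an
affine function of $v$. A collision of particles at the same point therefore
cannot increase $\langle V\rangle$ if it conserves momentum and creates no
kinetic energy. \emph{For such contact collisions, however frequent,
$\langle V\rangle\le\langle V_0\rangle e^{-\gamma t}$, and no background of
unfocused particles remains.}

Hard disks of diameter $\sigma$ cannot all reach the same point, and their
collisions do increase the virial. Let their centers move in $Q$, and let $Q$
contain the disk $|y-R|\le b$. Thus $b=r$ for the circle and $b=b_0$ for the
ellipse. Put $d_{jl}=|y_j-y_l|\ge\sigma$ and $e_{jl}=(y_j-y_l)/d_{jl}$. For
particle $j$, the reaction in Eq.~\eqref{rot} is replaced by
\begin{equation}
dP_j=-\nu_j\,d\mu_j+\sum_{l\ne j}e_{jl}\,d\mu_{jl},
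\end{equation}
where $\mu_{jl}=\mu_{lj}\ge0$ is carried by the times with $d_{jl}=\sigma$. We
require that the reactions do not increase $\langle|w|^2\rangle$. Elastic and
inelastic pair collisions have this property because they conserve angular
momentum. \emph{If $k\le\omega$ and $\delta=(N-1)\sigma/(2b)\le1$, then along
every trajectory of the $N$ disks}
\begin{equation}\label{gas}
\begin{gathered}
\limsup_{t\to\infty}\sqrt{\langle V\rangle}\le\sqrt{V_\sigma}+4k\delta r,\\
V_\sigma=\frac{\delta\,r(R+r)\,\omega^2}{\eta\cos\beta}.
\end{gathered}
\end{equation}
For $R=3r$ and $k\ll\omega$ we have $\rho\approx4r$ and $\eta\approx\frac12$.
Equation \eqref{dev} then bounds the root mean square deviations from the
attractor by about $\sqrt{3\delta}\,|v_*|$ in velocity and $\sqrt{8\delta}\,r$
in position. The bound does not deteriorate as $k\to0$, and it involves no
assumption of molecular chaos.

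The proof compensates the jumps of the virial with the sum of the pair
distances. This is the classical form of the interaction Morawetz functional
\cite{Tao}; see Ref.~\cite{Denlinger} for related estimates for hard spheres in
free space. Define
\begin{multline}
NS=\delta r\sum_jn\cdot[w_j+(k+2i\omega)z_j]\\
-\frac\sigma2\sum_{j<l}(\dot d_{jl}+kd_{jl}).
\end{multline}
Apart from the reactions, the $j$th term of the first sum has the derivative
$n\cdot F(y_j)\le\omega^2(R+r)/\cos\beta$. The distances can be computed in the
laboratory frame, where, again apart from the reactions,
\[
\ddot d_{jl}+k\dot d_{jl}=\frac{|v_j-v_l|^2-\dot d_{jl}^{\,2}}{d_{jl}}\ge0 .
\]
Since $\dot d_{jl}=e_{jl}\cdot(w_j-w_l)$, the computation leading to
Eq.~\eqref{dV} shows that $W=\langle V\rangle+\frac12kS$ satisfies
\begin{equation}\label{dW}
\begin{gathered}
dW\le-\gamma\left(\langle V\rangle-V_\sigma\right)dt
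+\frac{k}{2N}\sum_jX_j\cdot dP_j,\\
X_j=z_j+\delta rn-\frac\sigma2\sum_{l\ne j}e_{jl}.
\end{gathered}
\end{equation}
Both kinds of reaction have a favorable sign. At the wall we use
$z_j+\delta rn=(1-\delta)z_j+\delta(y_j-R)$ and $(y_j-R)\cdot\nu_j\ge b$ to get
\[
X_j\cdot\nu_j\ge\delta b-\tfrac12(N-1)\sigma=0 .
\]
When the disks $j$ and $l$ touch, $z_j-z_l=\sigma e_{jl}$ cancels the
contribution of this pair to $X_j-X_l$, so that
\[
(X_j-X_l)\cdot e_{jl}
=-\frac\sigma2\sum_{l'\ne j,l}(e_{jl'}-e_{ll'})\cdot e_{jl}\le0 .
\]
Each summand is nonnegative because the gradient of the convex function
$|y-y_{l'}|$ is monotone. The last sum in the first line of Eq.~\eqref{dW} can
therefore be dropped.

It remains to compare $W$ with $\langle V\rangle$. We have
$|\dot d_{jl}|\le|w_j|+|w_l|$, $d_{jl}\le|z_j|+|z_l|$, $b\le r$ and
$k\le\omega$. With Eqs.~\eqref{geo} and \eqref{eqv} this gives
\[
|S|\le\delta r\,\langle2|w|+4\omega|z|\rangle
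\le8\delta r\sqrt{\langle V\rangle}.
\]
Put $q=2k\delta r$ and $Y=W+q^2$. Then $Y$ lies between
$(\sqrt{\langle V\rangle}\mp q)^2$, so
$|\sqrt Y-\sqrt{\langle V\rangle}|\le q$. By Eq.~\eqref{dW}, $Y$ has no upward
jumps, and it decreases at a rate bounded away from zero whenever $\sqrt Y$
exceeds $\sqrt{V_\sigma}+q$ by a fixed amount. Hence
$\limsup\sqrt Y\le\sqrt{V_\sigma}+q$, which proves Eq.~\eqref{gas}.

Smallness of $N\sigma$ cannot be replaced by a small area fraction. Place
$N\ge3$ disks with $\sigma=2r\sin(\pi/N)$ in a closed ring along the wall of the
circular table, and let the ring translate with the table. In that frame all
disks feel the same force, whose tangential components sum to zero. These
components can thus be balanced by differences of the contact forces. Adding a
large common constant to the contact forces makes them and the wall forces
repulsive. The ring is therefore a trajectory. It has
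$\langle|x-x_*|^2\rangle=2r^2$ forever, although $\delta<\pi$ and its area
fraction is $O(1/N)$.

We have shown that friction and one harmonic motion of a billiard suffice to
collect all particles at one point of phase space. The price is an amplitude
larger than the radius of the table, and no rigid motion of a circular table
avoids it. The friction may be arbitrarily weak, the collisions may be elastic,
and no humps or feedback are needed. Atom-optical billiards \cite{Milner}, which
were suggested for this purpose in Ref.~\cite{Petri}, allow both the orbital
motion and the sudden release. A quantitative design would also have to include
the recoil noise of the cooling light, which is not part of the present model.

\end{document}
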